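\documentclass[amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\op}[1]{\textsf{#1}}

\begin{document}

\title{Glider Guns in the Homogeneous Light-Sensitive Oregonator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A glider gun is a periodic source of traveling localizations, and it supplies the constant signal needed for negation in collision-based computing. Earlier guns in the light-sensitive Belousov-Zhabotinsky reaction relied on a projected pattern or on the uncontrolled break-up of a spiral. We prove that guns exist in the homogeneous planar Oregonator model when the time-scale ratio is small. The light is uniform in space, periodic in time and independent of the state of the medium. For every $m\ge2$ we obtain an exactly periodic gun with $m$ infinite glider streams. We also construct a collision gate for negation, and guns of any finite range that fire any prescribed periodic sequence and survive repeated small disturbances indefinitely.
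\end{abstract}

\maketitle

\section{Introduction}

Reaction-diffusion computers process information carried by concentration patterns. In the collision-based approach a bit is a traveling localization, or glider, and a gate is an encounter between gliders~\cite{cbc}. No channels have to be built into the medium. The model for this approach is the Game of Life, in which a data stream is negated by crossing it with the output of a glider gun~\cite{life}.

The light-sensitive Belousov-Zhabotinsky (BZ) reaction is the usual chemical setting. Its sub-excitable wave fragments have been used in simulated collision gates~\cite{a04}, polymorphic gates~\cite{poly} and reversible gates~\cite{fredkin}. Free fragments are unstable under constant light, although feedback can stabilize them~\cite{mihaliuk}. Periodic modulation of the light is known to assist their propagation~\cite{sendina}.

De Lacy Costello, Toth, Stone, Adamatzky and Bull~\cite{source} found gun-like structures in BZ experiments and simulations. Their guns are spirals trapped in a projected checkerboard, and they emit at most four streams. Under uniform light the same authors observed a spiral shedding fragments, and they left open the problem of making guns controllably in a homogeneous medium. Later work includes autonomous three-dimensional BZ pacemakers~\cite{pacemaker}, a gun in a Kagome-lattice automaton~\cite{kagome} and collision logic in Lenia~\cite{lenia}. Specially designed reaction networks can emulate cellular automata on a prepared grid~\cite{scalise}, or simulate Turing machines in spatially uniform concentrations~\cite{cotler}. We know of no earlier existence proof for a glider gun in a homogeneous BZ model.

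Here we give such a proof for the two-variable Oregonator equation used in~\cite{source}. A repeating sequence of uniform light pulses makes the medium carry out compass constructions on small spots of oxidized catalyst. The light fixes the rule and acts as a clock. The positions and directions of guns and gliders come from the initial state alone. The result is asymptotic in the time-scale ratio, and it does not cover constant light.

Several ingredients have precedents. Image storage and processing in light-sensitive BZ media go back to Kuhnert, Agladze and Krinsky~\cite{kuhnert} and were developed by Rambidi~\cite{rambidi}. Detecting corners by erosion followed by dilation is standard in mathematical morphology~\cite{serra}. Programming an array through global pulses was proposed for quantum systems by Lloyd~\cite{lloyd}. The main difficulty here is to restore the size and concentration of the spots in every cycle, so that the process can run forever.

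Section~\ref{automaton} builds gliders and guns in an automaton with no lattice. Section~\ref{model} describes the chemical model and states the main theorem. Section~\ref{mechanism} shows how the medium executes the automaton and proves the theorem. Section~\ref{computing} treats programmable guns and negation.

\section{Glider gun formation in a lattice-free automaton}
\label{automaton}

\subsection{Compass rules}

We write $B(x,r)$ for a disc and $E\oplus r$ for the closed $r$-neighborhood of a set $E$. A \emph{configuration} $X$ is a discrete set of points in the plane, called \emph{dots}, with labels in $\{1,\dots,n\}$. The dots with label $k$ form the set $X_k$.

A \emph{clause} consists of a base label $k$, a radius $r>0$, an output label $k'$ and finitely many \emph{vetoes} $(l,s)$ with $s>0$. Its \emph{vertices} are the points $x$ for which $\dist(x,X_k)=r$ and this distance is attained at two dots. The clause produces a dot with label $k'$ at each vertex satisfying $\dist(x,X_l)>s$ for all its vetoes. A \emph{rule} $\mathcal R$ is a finite list of clauses. The next configuration $\mathcal R(X)$ consists of the dots produced, and the old dots disappear.

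For $0<\gamma\le1$, call $X$ \emph{$\gamma$-regular} if the following conditions hold.
\begin{itemize}
\item[(R1)] For each clause and each $x$ with $|\dist(x,X_k)-r|\le\gamma$, at most two dots of $X_k$ lie within $r+2\gamma$ of $x$. If there are two, they subtend at $x$ an angle in $[\gamma,\pi-\gamma]$.
\item[(R2)] At each vertex, $|\dist(x,X_l)-s|\ge\gamma$ for every veto of the clause.
\item[(R3)] The old dots and the dots produced by all clauses have mutual distances at least $\gamma$.
\end{itemize}
By compactness, a finite configuration is regular for some $\gamma$ unless a vertex has three nearest dots or two antipodal ones, a veto is tied, or two dots in (R3) coincide. All nearby configurations are then regular with a common $\gamma$, and $\mathcal R$ is smooth on them. The conditions have finite range, so the same is true of the evenly spaced infinite streams below when the shapes and gaps are slightly perturbed.

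\subsection{A glider}

We use letters for labels. The glider has two head dots $A$ at $(0,\pm1)$ and two tail dots $B$ at $(-1,\pm1)$. For $j=1,2,3,4$, take a clause with base $A$, radius $\sqrt{j^2+1}$ and veto $(B,\sqrt{j^2+2})$. Its output is $B'$ for odd $j$ and $A'$ for even $j$. Its vertices $(\pm j,0)$ have squared distance $j^2+2\pm2j$ from the tail, so only $(j,0)$ survives. Two further clauses of radius $\sqrt2$ send $A'$ to $A$ and $B'$ to $B$. The evolution is
\[
\begin{array}{l}A:(0,\pm1)\\ B:(-1,\pm1)\end{array}
\longrightarrow
\begin{array}{l}A':(2,0),(4,0)\\ B':(1,0),(3,0)\end{array}
\longrightarrow
\begin{array}{l}A:(3,\pm1)\\ B:(2,\pm1).\end{array}
\]
Thus the glider advances by $3$ in two steps.

Its shape is self-correcting. The tail only selects the forward direction, and all new positions are determined by the head. In two steps the half-length $b$ of the head becomes
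\begin{equation}
\Big[2-\tfrac14\big(\sqrt{17-b^2}-\sqrt{5-b^2}\big)^2\Big]^{1/2}.
\label{headmap}
\end{equation}
This map fixes $b=1$ with derivative $-1/8$. Gliders spaced $12$ apart on a line do not interact. Indeed, $12>2\sqrt{17}$, and the next glider's tail is at least $\sqrt{50}$ from every forward vertex.

\subsection{Guns with $m$ streams}

Consider the rays from the origin at angles $j\pi/m$. A \emph{ring} of radius $R$ consists of the $m$ points at distance $R$ on the even rays, or on the odd rays. We construct a core that returns a ring on the odd rays to itself in four steps and contracts errors in its radius.

For $m=2$ the cycle is
\[
(0,\pm1)\xrightarrow{\sqrt{10},\,\sqrt{26}}
(\pm3,0),(\pm5,0)\xrightarrow{\sqrt2}
(\pm4,\pm1)\xrightarrow{\sqrt{10}}
(\pm1,0),(\pm7,0)\xrightarrow{\sqrt2}(0,\pm1),
\]
with the clause radii shown on the arrows. The dots $(\pm7,0)$ are too isolated to produce vertices. Starting from $(0,\pm R)$, put $x_1=\sqrt{10-R^2}$ and $x_2=\sqrt{26-R^2}$. The return map is
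\begin{equation}
R\mapsto\sqrt{2-y^2},\qquad
y=\tfrac12(x_1+x_2)-\sqrt{8+\tfrac14(x_2-x_1)^2}.
\label{coremap}
\end{equation}
Its derivative at $R=1$ is $13/45$.

For $m\ge3$, put $c=\cos(\pi/m)$. A clause of radius $r$ takes a ring of radius $R$ to rings on the other rays. Their radii are the positive roots $R'$ of
\[
R'^2-2cRR'+R^2=r^2,\qquad\text{so that}\qquad
\frac{dR'}{dR}=\frac{cR'-R}{R'-cR}.
\]
Condition (R1) holds for small $\gamma$ if the roots are distinct and nonzero. For large $\ell$, choose the clause radii to give the cycle $\ell\to\ell^2\to\ell^3\to1\to\ell$. In each outward step the second root is negative. The inward step also produces a ring of radius $2c\ell^3-1$. Its dots are isolated on the scale of the next clause radius, which is at most $\ell+1$, so they produce nothing. As $\ell\to\infty$ the derivative of the return map tends to $c^3\cdot c^{-1}=c^2<1$. Fix $\ell$ large enough for contraction.

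In either case, run through the cycle twice with labels $Q_0,\dots,Q_7$. Add four clauses with base $Q_0$ that place dots $B',A',B',A'$ on each even ray, at distances $R_e,\dots,R_e+3$. For large $R_e$ they produce no other dots, and the resulting gliders are clear of the core and of the other streams. Every eight steps one glider enters each of the $m$ streams, with spacing $12$. All these configurations are regular.

\section{Glider guns in the uniformly illuminated Oregonator}
\label{model}

\subsection{Model}

On $\mathbb R^2$ we consider
\begin{equation}
u_t=\nabla^2u+\frac1\epsilon g(u,w),\qquad v_t=u-v,\qquad
g(u,w)=u-u^2-w\frac{u-q}{u+q},\qquad w=fv+\Phi(t).
\label{oreg}
\end{equation}
Here $u$ is the activator, $v$ is the immobilized oxidized catalyst and $\Phi\ge0$ represents the light. Throughout, $0<q\le1/100$ and $0<f\le5$. This includes the values $q=0.0002$, $f=1.11$ of~\cite{source}. A \emph{state} is a uniformly continuous pair $(u,v)$ with values in the invariant square $[q,1]^2$. On this square $g$ is nonincreasing in $w$.

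For $u>q$, the sign of $g$ is that of $h(u)-w$, where $h(u)=u(1-u)(u+q)/(u-q)$. We have $h(q+)=\infty$, $h(2q)<6q<h(1/2)$ and $h(1)=0$. The numerator of $h'$ is a cubic with a root in $(-q,0)$. Hence $h$ has exactly two critical points in $(q,1)$: a minimum $w_-=h(u_-)$ with $u_-<1/2$, and a maximum $w_+=h(u_+)$. From $u_-(1-u_-)<w_-<6q$ we get $u_-<12q$. Since $u(u+q)/(u-q)\ge(3+2\sqrt2)q$,
\begin{equation}
w_-\ge(3+2\sqrt2)(1-12q)q>5q\ge fq.
\label{dark}
\end{equation}

For $w_-<w<w_+$, the function $g(\cdot,w)$ has three simple zeros $U_-(w)<U_0(w)<U_+(w)$, separated by $u_-$ and $u_+$. Only $U_-$ remains for $w>w_+$, and only $U_+$ for $w<w_-$.

We use two classical facts. Let $G$ be smooth, with consecutive simple zeros $a_-<a_0<a_+$ and $G'(a_\pm)<0$.
\begin{itemize}
\item[(F1)] There are a unique speed $c$ and a profile $\psi$ with $\psi'>0$, $\psi''-c\psi'+G(\psi)=0$ and $\psi(\pm\infty)=a_\pm$. The convergence is exponential, with derivatives, and $c$ has the sign of $\int_{a_-}^{a_+}G$~\cite{fife}.
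\item[(F2)] Suppose $c<0$ and $a_-<\alpha<a_0$. There is $R_0$ with the following property. A planar solution of $U_t=\nabla^2U+G(U)$ with values in $[a_-,a_+]$, initially at most $\alpha$ on $B(0,R_0)$, tends to $a_-$ uniformly on $B(0,|c|t/2)$~\cite{aw}.
\end{itemize}
The integral of $g(\cdot,w)$ between its outer zeros decreases strictly from positive to negative values on $(w_-,w_+)$. Let $w_0$ be its zero, and fix $w_-<w_1<w_0<w_2<w_+$. The corresponding speeds satisfy $c_1>c_0=0>c_2$. Fix $\alpha\in(u_-,U_0(w_1))$. A point is \emph{resting} if $u\le\alpha$ there, and \emph{excited} if $u\ge u_+$.

\subsection{Light pulses}

Put $\eta=\epsilon^{1/3}$ and $\tau=\epsilon^{3/5}$. As $\epsilon\to0$,
\begin{equation}
\epsilon/\eta\ll\tau\ll\sqrt\epsilon\ll\eta,\qquad \eta^2\ll\sqrt\epsilon.
\label{scales}
\end{equation}
For a large constant $\Phi_*>w_+$, let $v_*=U_-(\Phi_*+fv_*)$ be the uniform equilibrium and put $\mu=f|U_-'(\Phi_*+fv_*)|$. As $\Phi_*\to\infty$ we have $v_*\to q$ and $\mu\to0$. By (\ref{dark}) we may assume $fv_*<w_-$.

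Information is stored in the field $z$ defined by
\[
v=v_*+\eta\,\big(\zeta(t)+z(x,t)\big),
\]
where the uniform offset $\zeta$ is specified below. With $U_{\rm gap}=U_+(w_0)-U_-(w_0)$ and a constant $\Lambda>1$, the pulses are as follows.
\[
\begin{array}{lll}
\text{pulse}\qquad\qquad&\text{light }\Phi\qquad\qquad\qquad\qquad\qquad&\text{duration}\\ \hline
\op{reset}&\Phi_*&\tau\\
\op{read}(\theta)&w_--f\big(v_*+\eta(\zeta+\theta)\big)&\tau\\
\op{grow}(r)&w_1-fv_*&r\sqrt\epsilon/c_1\\
\op{shrink}(r)&w_2-fv_*&r\sqrt\epsilon/|c_2|\\
\op{write}(a)&w_0-fv_*&a\eta/U_{\rm gap}\\
\op{fade}&\Phi_*&\log\Lambda
\end{array}
\]
Every \op{read} is understood to be preceded by a \op{reset}. One light period, of length $T$, is a fixed finite list of pulses whose only \op{fade} comes last.

The offset $\zeta$ rises by $a(U_-(w_0)-v_*)/U_{\rm gap}$ during $\op{write}(a)$, obeys $\dot\zeta=-\zeta$ during \op{fade}, and is otherwise constant. We take the unique periodic such function. It is known in advance, so the light involves no feedback. All the light levels are positive for small $\epsilon$.

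\subsection{Encoding and main result}

Suppose that the rule has $n$ labels. Let $J$ be twice the number of its clauses plus the number of its vetoes, and put $H=2^{J+2}$. Let $\varphi(s)=\min(1,\max(0,1-s))$. Given a small length $\rho$, a state at a time in $T\mathbb Z$ \emph{encodes} $X$ if
\begin{equation}
-\frac1{10}+H\sum_{k}\sum_{p\in X_k}k\,\varphi\Big(\frac{|x-p|}\rho-1\Big)
\le z(x)\le
\frac1{10}+H\sum_{k}\sum_{p\in X_k}k\,\varphi\Big(\frac{|x-p|}\rho-4\Big).
\label{code}
\end{equation}
A dot with label $k$ is therefore a spot of height about $kH$ and radius between $\rho$ and $5\rho$.

\begin{theorem}
\label{main}
Let $m\ge2$ and $0<\sigma<1$. For all sufficiently small $\rho$, and then all sufficiently small $\epsilon$, there is a spatially uniform, piecewise constant, $T$-periodic light $\Phi(t)$ for which (\ref{oreg}) has the following solutions. The maximum of $\Phi$ and the number of pulses per period do not depend on $\epsilon$.
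\begin{itemize}
\item[(a)] \emph{Background.} There is a spatially uniform $T$-periodic solution that encodes the empty configuration and is exponentially stable in the supremum norm.
\item[(b)] \emph{Glider.} There is a solution that encodes four dots, tends to the background at spatial infinity, and satisfies $(u,v)(x+\xi,t+2T)=(u,v)(x,t)$ with $\big||\xi|-3\big|\le\sigma$. Every solution starting sufficiently close to it encodes, at all times $2jT\ge0$, four dots within $\sigma$ of a congruent copy of the glider. Each advance has length within $\sigma$ of $3$.
\item[(c)] \emph{Gun.} There is an $8T$-periodic solution that encodes a stationary core and $m$ infinite streams of such gliders, on equally spaced rays. In each period $8T$, one new glider enters each stream and every glider moves outward by a distance within $\sigma$ of $12$. The solution tends to the background as the distance from the rays tends to infinity.
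\end{itemize}
\end{theorem}

\section{Mechanism of glider gun formation}
\label{mechanism}

Constants are chosen in this order: the rule and $\gamma$; the write weights, $\Lambda$ and $\Phi_*$; the radius $\rho$; a spatial tolerance $\delta$; and finally $\epsilon$. Estimates are uniform in position and over all states that encode $\gamma$-regular configurations. Except in Lemma~\ref{corner}, $o(1)$ refers to $\epsilon\to0$.

The part of a period before \op{fade} lasts $O(\eta)$, and $|v_t|\le1$. Hence $z$ is bounded during that part, and it changes by $o(1)$ in each pulse other than \op{write}. In particular $w=w_i+O(\eta)$, with $i=0,1,2$ during \op{write}, \op{grow} and \op{shrink} respectively. This allows scalar comparison arguments for $u$.

\subsection{Action of the pulses}

\begin{lemma}
\label{pulses}
Fix $\delta>0$. The following statements hold for small $\epsilon$.
\begin{itemize}
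\item[(a)] After $\op{read}(\theta)$, the point $x$ is excited if initially $z\le\theta-1/8$ on $B(x,\delta)$. It is resting if initially $z\ge\theta+1/8$ there.
\item[(b)] Let $t_1$ and $t_2\ge t_1+\tau$ lie in one pulse at level $w_i$, $i\in\{0,1,2\}$. Put $s=c_i(t_2-t_1)/\sqrt\epsilon$ and let $R\ge\delta$. If $B(x,R)$ is resting at $t_1$, then $u=U_-(w_i)+O(\eta)$ on $B(x,R-s-\delta)$ at $t_2$. If it is excited at $t_1$, then $u=U_+(w_i)+O(\eta)$ on $B(x,R+s-\delta)$ at $t_2$.
\item[(c)] The pulse $\op{write}(a)$ adds $a\chi(x)+o(1)$ to $z(x)$, where $0\le\chi\le1$. Here $\chi(x)=1$ if $B(x,2\delta)$ is initially excited, and $\chi(x)=0$ if it is initially resting.
\end{itemize}
\end{lemma}

\begin{proof}
First, diffusion is negligible over a time $O(\tau)$. Suppose that on $B(0,\delta)$ we have $u\le y(0)$ initially and $w\ge w'$ throughout, and let $\epsilon\dot y=g(y,w')$. If $L_0$ bounds $|g_u|$, the maximum principle on this disc gives
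\[
u-y\le e^{(L_0+1)t/\epsilon}\sum_{j=1,2}\sum_\pm e^{(\pm x_j-\delta/\sqrt2)/\sqrt\epsilon}.
\]
At the center this is exponentially small for $t=O(\tau)$. The analogous lower bound also holds.

(a) After \op{reset}, $u=v_*+O(\eta)<u_-$ everywhere. In the resting case $w>w_-$, so $y$ stays below $u_-$. In the other case $w\le w_--f\eta/10$. Fix $u^\sharp\in(u_+,U_+(w_-))$. The function $g(\cdot,w_-)$ is nonnegative on $[q,u^\sharp]$ and positive near $q$. Therefore $g(\cdot,w)\ge C^{-1}\eta$ on this interval, and $y$ passes $u^\sharp$ in time $O(\epsilon/\eta)\ll\tau$.

(b) Put $G=g(\cdot,w_i)$ and center the disc at the origin. Choose $M$ with $|g(u,w)-G(u)|\le M\eta$. After enlarging $M$, comparison with the kinetics gives
\begin{equation}
U_-(w_i)-M\eta\le u\le U_+(w_i)+M\eta
\label{bounds}
\end{equation}
everywhere from time $t_1+\tau$ on. In the resting case it also gives $u\le U_-(w_i)+M\eta$ on $B(0,R-\delta/4)$ at that time.

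Let $d$ be smooth, equal to $|x|$ outside $B(0,\delta/8)$, and between $0$ and $\delta/8$ inside. With $\psi$ from (F1), set
\begin{equation}
V=\psi\Big(\frac{d(x)-r(t)}{\sqrt\epsilon}\Big)+M_1\eta,\qquad
\dot r=-\frac{c_i+M_2\eta}{\sqrt\epsilon},\qquad r(t_1+\tau)=R-\frac\delta2.
\label{barrier}
\end{equation}
While $r\ge\delta/4$, the derivatives of $\psi$ are exponentially small wherever $d\ne|x|$. Thus
\[
\epsilon(V_t-\nabla^2V)-G(V)=\eta\big(M_2\psi'-M_1G'(\psi)\big)+O(\eta^2+\sqrt\epsilon).
\]
Choose $M_1>M$ so that the bracket exceeds $M+1$ when $\psi$ is near either limit. Then choose $M_2$ so that it does so everywhere. Now $V$ is a supersolution and dominates $u$ at $t_1+\tau$. By (\ref{scales}), $r(t_2)=R-s-\delta/2+o(1)$, which proves the resting case. The same argument applied to $-u$ proves the excited case.

(c) Integrate $v_t=u-v$, using (\ref{bounds}), part (b) with $c_0=0$, and the definition of $\zeta$.
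\end{proof}

\subsection{Formation of sharp edges}

The encoding leaves a margin of width comparable to $\rho$ around each spot. If this uncertainty were passed on, it would grow from one period to the next. The following lemma removes it: a front that has traveled a short distance has a definite position, up to $O(\delta)$. The statement is related in spirit to the bounded-width theorems of Zlato\v s~\cite{zlatos}.

\begin{lemma}
\label{edge}
There is a constant $K_0$, depending only on the kinetics, with the following property. Put $S=K_0\rho$ and fix $r>0$. Suppose that the discs $B(p,\rho/2)$, $p\in Y$, are resting and that the complement of $Y\oplus6\rho$ is excited. Then, for small $\delta$ and $\epsilon$, there is a set $E$ with
\[
Y\oplus6\rho\subset E\subset Y\oplus(S+7\rho)
\]
such that after $\op{shrink}(S+r)$ the medium is resting where $\dist(x,E)<r-4\delta$ and excited where $\dist(x,E)>r+4\delta$.
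\end{lemma}

\begin{proof}
Measure time from the start of the pulse by $s=|c_2|t/\sqrt\epsilon$. Put $G=g(\cdot,w_2)$ and $a=U_-(w_2)$. Call $(y,s)$ a \emph{seed} if $t\ge2\tau$ and $u(y,t)\le a+\kappa$, where $\kappa>0$ is a small constant.

\emph{Seeds spread at full speed.} Work in the variables $x/\sqrt\epsilon$ and $t/\epsilon$. By (\ref{bounds}), $p=u-a+M\eta$ is nonnegative, and it satisfies $p_t\ge\nabla^2p-Cp-O(\eta)$. At a seed, the heat-kernel average of $p$ one time unit earlier is therefore at most $e^C\kappa+O(\eta)$. Parabolic estimates bound $\nabla p$ by a constant depending only on the kinetics. Given $R_0$, a small enough $\kappa$ thus forces $u\le\alpha$ on a disc of radius $R_0$ about $y$ at that earlier time.

Fix $w'\in(w_0,w_2)$ and take $R_0$ from (F2) for $g(\cdot,w')$. Since $w\ge w'$ and $u\le U_+(w')$, comparison applies. In the original variables it gives, at time $s+\delta$, a resting disc about $y$ with radius proportional to $\delta$. Lemma~\ref{pulses}(b), used with a smaller tolerance, now shows that a seed with $s\le S$ makes
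\begin{equation}
B(y,S+r-s-\delta)\quad\text{resting at time }S+r.
\label{seed}
\end{equation}

\emph{Without seeds, the resting state advances more slowly.} Increase $G$ slightly on a compact subinterval of $(a,a+\kappa)$ to obtain $\widetilde G$, keeping its zeros and the sign of its integral. The new speed $\tilde c$ is negative. We claim that $\tilde c>c_2$. Regard $P=\psi'$ and $\widetilde P=\tilde\psi'$ as functions of $u$, so that $P'=c_2-G/P$. With $I(u)=\exp\big(-\int_{U_0(w_2)}^uG/(P\widetilde P)\big)\le1$,
\[
\big((\widetilde P-P)I\big)'=\big(\tilde c-c_2-(\widetilde G-G)/\widetilde P\big)I.
\]
The function $(\widetilde P-P)I$ vanishes at both ends, which is impossible if $\tilde c\le c_2$. Hence $\lambda=\tilde c/c_2$ lies in $(0,1)$. Put $K_0=7/(1-\lambda)$.

For a point $x$, consider the cone $|y-x|\le\lambda(S-s)+3\delta$, $0\le s\le S$. Suppose its base is excited and it contains no seed. Then $G(u)=\widetilde G(u)$ in the cone for $t\ge2\tau$. Use the lower version of (\ref{barrier}) for $\widetilde G$, starting at $t=2\tau$ with radius $\lambda S+\delta$. It lies below $u$ initially and is less than $a+\kappa<u$ on the side of the cone. Its final radius is $\delta+o(1)$. Hence $x$ is excited at time $S$.

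\emph{The set $E$.} Let $E$ consist of the points that are not excited at time $S$. Lemma~\ref{pulses}(b) gives the two inclusions and the assertion about excited points. If $x\in E$, its cone contains a seed or its base meets $Y\oplus6\rho$. In the first case the disc (\ref{seed}) contains $B(x,r-4\delta)$. In the second case $|x-p|\le\lambda S+7\rho=S$ for some $p\in Y$. The resting disc about $p$ reaches radius $S+r$, so it contains $B(x,r)$.
\end{proof}

\subsection{Detection of vertices}

Erosion followed by a slightly larger dilation recovers a region except near its corners. The residue has a size set by the pulses, whatever the shapes of the original spots.

Let $X$ be $\gamma$-regular, and consider a clause with base $k$ and radius $r$. Suppose $X_k\subset E\subset X_k\oplus(K_0+7)\rho$. Fix $\beta$ with $1<\beta<1/\cos(\gamma/2)$, so that $\beta<2$. For $0<\omega\le\rho$, define
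\[
d=\dist(\cdot,E),\qquad \Omega_s=\{d>s\},\qquad
D=\Omega_r\setminus(\Omega_{r+\omega}\oplus\beta\omega).
\]

\begin{lemma}
\label{corner}
There is $K=K(\gamma,\beta)\ge1$ such that the following hold for small $\rho$.
\begin{itemize}
\item[(a)] $\Omega_s\subset\Omega_{s'}\oplus K(s'-s)$ whenever $r\le s<s'\le r+2\omega$.
\item[(b)] $D$ is a union of pieces, one for each vertex $x$ of the clause. This piece contains a disc of radius $\omega/K$ and lies in a disc $B(x',K\omega)$ with $|x'-x|=O(\rho)$.
\end{itemize}
\end{lemma}

\begin{proof}
Here $o(1)$ refers to $\rho\to0$. Let $d(y)=r+O(\rho)$. By (R1), on $B(y,\sqrt\rho)$ the function $d$ is the minimum of one or two functions $d_i$. Each $d_i$ is the distance to the part of $E$ near a dot $p_i$. Almost everywhere on this disc $\nabla d_i=e_i+o(1)$, where $e_i$ is the unit vector from $p_i$ to $y$. Motion along $e_1$, or along $e_1+e_2$ if there are two functions, increases $d$ at rate at least $\frac12\sin(\gamma/2)$. This proves (a).

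When there are two functions, the map $(d_1,d_2)$ differs from an affine map by a map with Lipschitz constant $o(1)$. The linear part has an inverse bounded in terms of $\gamma$. If both $d_i(y)$ equal $r+O(\rho)$, the contraction principle gives a unique $x'$ in the disc with $d_1(x')=d_2(x')=r$, and
\[
|y-x'|\le C(\gamma)\max_i|d_i(y)-r|.
\]
The same argument for the functions $|\cdot-p_i|$ gives a vertex within $O(\rho)$ of $y$. Conversely, taking $y$ to be a vertex gives such a point $x'$.

Now let $y\in D$, so that $r<d(y)\le r+\omega$, say with $d(y)=d_1(y)$. If $d_2$ is absent or $d_2(y)>r+3\omega$, then $y+\beta\omega e_1\in\Omega_{r+\omega}$, a contradiction. Thus both $d_i(y)$ lie in $(r,r+3\omega]$, and $y\in B(x',K\omega)$.

Finally, $|\nabla(d_1+d_2)|\le2\cos(\gamma/2)+o(1)$ gives
\[
\dist(x',\Omega_{r+\omega})\ge\frac{\omega}{\cos(\gamma/2)+o(1)}.
\]
By the choice of $\beta$, every point of $\Omega_r$ within a small fixed multiple of $\omega$ from $x'$ belongs to $D$. Moving from $x'$ along $e_1+e_2$ gives the required disc.
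\end{proof}

\subsection{One period of the light}

We say that a state encodes $X$ \emph{sharply} if $z$ is everywhere within $1/20$ of a function of the following form. For each $p\in X_k$ the function equals $kH$ on $B(p,2.9\rho)$ and lies in $[0,kH]$ on $B(p,3.1\rho)$, and it vanishes outside these discs. Such a state also encodes every configuration obtained by moving the dots by at most $0.9\rho$.

\begin{proposition}
\label{step}
Fix a rule $\mathcal R$ and $\gamma$. For small $\rho$, and then small $\epsilon$, there is a light period with the following property. Every state encoding a $\gamma$-regular configuration $X$ is taken to a state that sharply encodes $\mathcal R(X)$ with each dot displaced by at most $C\rho$. The constants $C$ and $\Phi_*$ and the number of pulses do not depend on $X$, $\rho$ or $\epsilon$.
\end{proposition}

\begin{proof}
Put $\omega=\rho/(40K)$, $W=(n+1)H$ and $L=nW+2^J+n$. Distribute the weights $1,2,\dots,2^{J-1}$ so that each veto has one and each clause has two more. The period has four stages. In the first three we omit $o(1)$ terms from the values of $z$.

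\emph{Stage 1: measuring distances.} Treat the labels in the order $k=n,\dots,1$. Let $\op{probe}_k(r)$ stand for
\[
\op{read}\big((n-k)W+(k-\tfrac12)H\big),\quad \op{shrink}(S+r).
\]
For each veto $(k,s)$, with weight $a$, apply $\op{probe}_k(s)$ and $\op{write}(a)$. For each clause with base $k$, radius $r$ and weights $a,a'$, apply
\[
\op{probe}_k(r),\quad\op{write}(a),\quad\op{shrink}(\omega),\quad\op{grow}(\beta\omega),\quad\op{write}(a').
\]
Finish the label with $\op{probe}_k(\rho)$ and $\op{write}(W)$. This last write raises the surroundings of the spots with label $k$, so that later probes ignore them.

We check by induction that each probe selects exactly $X_k$. The small weights sum to less than $H/4$. A point outside the $5\rho$-discs of the dots with labels at least $k$ has
\[
z\le(n-k)W+(k-1)H+H/4.
\]
The $5\rho$-disc of a dot with a higher label has missed one write of weight $W$, so it obeys the same bound. The disc $B(p,\rho)$, $p\in X_k$, has received all $n-k$ such writes, and there $z\ge(n-k)W+kH-1/10$. Lemma~\ref{pulses}(a) therefore supplies the hypothesis of Lemma~\ref{edge} with $Y=X_k$. The inclusions in that lemma show that the final write misses the $5\rho$-discs of $X_k$ and covers those of all other dots. This completes the induction.

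By Lemmas~\ref{pulses}, \ref{edge} and~\ref{corner}(a), each write adds its weight on a definite set, apart from an edge layer of width $O(\delta)$. The sets are $\Omega_s$ for a veto, $\Omega_r$ and $\Omega_{r+\omega}\oplus\beta\omega$ for a clause, and $\Omega_\rho$ for a weight $W$. Each probe has its own set $E$. All the edge layers lie in $N_{O(\delta)}$, where
\[
N_t=\bigcup_{j=1}^{J+n}\{x:|\dist(x,E_j)-s_j|\le t\}
\]
for suitable sets $E_j$ and numbers $s_j\ge\omega$.

We need the following thinness property:
\begin{equation}
\text{each disc of radius $R\le\omega$ contains a disc of radius $R'=10^{-J-n}R$ that misses $N_{R'}$.}
\label{thin}
\end{equation}
Consider one $j$. If $|\dist(\cdot,E_j)-s_j|\ge R/4$ at the center, keep the center. Otherwise move it by $R/2$ toward a nearest point of $\overline{E_j}$. In both cases $|\dist(\cdot,E_j)-s_j|>R/10$ on the disc of radius $R/10$ about the resulting point. Repeating this for all $j$ proves (\ref{thin}). Put $r_0=10^{-J-n}\omega/(2K)$, and take $\delta$ much smaller than $10^{-J-n}r_0$.

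Call a point \emph{masked} if it lies outside one of the $n$ sets of weight $W$. Masked points are within $O(\rho)$ of old dots. Outside $N_{O(\delta)}$, masked points have $-1/10\le z\le nW-1$. The other points there have $|z-nW-i(x)|\le1/10$, where the binary digits of $i(x)\in\{0,\dots,2^J-1\}$ record membership in the remaining $J$ sets.

Define $F(i)=k'$ if these digits show membership in the set $D$ and in all the veto sets of a clause with output $k'$. Use the first such clause if there are several, and put $F(i)=0$ if there is none. We also write $F$ for $F(i(x))$, with $F=0$ at masked points. By Lemma~\ref{corner}, (R2) and (R3), the set $\{F=k'\}$ consists exactly of the pieces that belong to the dots of $\mathcal R(X)$ with label $k'$.

\emph{Stage 2: sorting.} Apply $\op{read}(nW-\frac12)$ and $\op{write}(L)$. This lifts the masked points to $z\ge L-1/10$. Then, for $i=0,\dots,2^J-1$ in turn, apply
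\[
\op{read}(nW+i+\tfrac12),\qquad\op{write}\big(L-F(i)-nW-i\big).
\]
These weights are positive. Each read excites the lowest remaining class, and the write lifts that class above all the later thresholds of this stage. Each pulse widens the exceptional set by $O(\delta)$. Outside $N_{O(\delta)}$, unmasked points now satisfy $|z-(L-F)|\le1/10$. Everywhere $|z|\le Z_0$, where $Z_0$ is $nH+1$ plus the sum of the weights used so far. Put $\Lambda=100Z_0$.

\emph{Stage 3: drawing the new spots.} For $k=n,\dots,1$ apply
\[
\op{read}(L-k+\tfrac12),\quad\op{shrink}(r_0),\quad\op{grow}(3\rho),\quad\op{write}(kH\Lambda).
\]
The classes with $F>k$ have already been lifted. Outside $N_{O(\delta)}$, the read therefore excites $\{F=k\}$ and leaves all other points resting.

By (\ref{thin}), each piece of $\{F=k\}$ contains an excited disc of radius $2r_0$, whose central part survives the shrink. If $x$ is farther than $r_0$ from these pieces, then $B(x,r_0/2)$ contains a resting disc, again by (\ref{thin}). That disc covers $x$ during the shrink. Thus false excitation in the edge layers is removed, and all non-resting points lie within $K\omega+r_0\le\rho/20$ of the points $x'$ of Lemma~\ref{corner}. The last two pulses add $kH\Lambda$ on each $B(x',2.9\rho)$ and nothing outside the discs $B(x',3.1\rho)$.

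\emph{Stage 4: fading.} Put $\hat z=z+\zeta$. So far $|\hat z|\le Z$, with $Z$ independent of $\Phi_*$ and $\rho$. Choose $\Phi_*$ so that $\mu(Z+1)\le1/100$, and apply \op{fade}. While $|\hat z|\le Z+1$, comparison with uniform solutions gives $|u-v_*|/\eta\le1/100+o(1)$ after time $\tau$. Since
\[
\hat z_t=-\hat z+(u-v_*)/\eta,
\]
the bound on $\hat z$ persists, and $z$ is divided by $\Lambda$ with error at most $1/100+o(1)$. Everything present before Stage 3 contributes at most $Z_0/\Lambda=1/100$. The final state sharply encodes the points $x'$ with their labels.
\end{proof}

\subsection{Stability of the background}

Let $\Pi$ be the map that advances a state by one light period. The uniform states encoding the empty configuration form a rectangle that $\Pi$ maps into itself. Brouwer's theorem gives a uniform periodic solution $(\bar u,\bar v)$.

\begin{lemma}
\label{blank}
For small $\epsilon$, one period at least halves the supremum distance from $(\bar u,\bar v)$ of any state encoding the empty configuration.
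\end{lemma}

\begin{proof}
Let $\Sigma_0$ be the initial distance. Let $\Sigma_v$ be the supremum of $|v-\bar v|$ over the period, and put $\Sigma=\max(\Sigma_0,\Sigma_v)$. With no dots, each read excites the whole plane or none of it. At each read, both $z$ fields are within $1/10+o(1)$ of a common integer, which is at least $1/2$ from the threshold. The preceding proof also gives $\Sigma_v\le\eta/4$.

For $|\lambda|\le1$ solve
\[
\epsilon\dot y_\lambda=g\big(y_\lambda,\;f\bar v+\Phi-\lambda f\Sigma_v\big).
\]
Take $y_\lambda(0)$ affine in $\lambda$, running from the infimum to the supremum of the initial values of $u$ and $\bar u$. Both $u$ and $\bar u$ lie between $y_{-1}$ and $y_1$. Every $y_\lambda$ responds to the reads in the same way, with margin at least $1/8$. The derivative $Y=\partial_\lambda y_\lambda$ satisfies
\[
\epsilon\dot Y=g_uY-f\Sigma_vg_w,\qquad|Y(0)|\le\Sigma.
\]

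In every pulse other than a read, $y_\lambda$ reaches in time $O(\epsilon)$ a region where $g_u\le-C^{-1}$. So $|Y|\le C\Sigma+C|Y_{\rm in}|e^{-t/(C\epsilon)}$, where $Y_{\rm in}$ is the value at the start of the pulse. We show that every read has $|Y|\le C\Sigma\eta^{-2}$ and $\int|Y|\,dt=o(\Sigma)$. By induction, the preceding reset makes $|Y|\le C\Sigma$ at the start of the read.

In a read that does not excite, $y_\lambda\le u_-$ and $w\ge w_-$. There $g_u\le0$, because $g_u=0\le g_{uu}$ at $(u_-,w_-)$, $g_{uu}$ decreases in $u$, and $g_u$ decreases in $w$. Hence $|Y|\le C\Sigma\tau/\epsilon$ and $\int|Y|\,dt\le C\Sigma\epsilon^{1/5}$.

In a read that excites, write $g(t)$ for the value of $g$ along $y_\lambda$. Until $y_\lambda$ reaches $u^\sharp$, which takes time $O(\epsilon/\eta)$, we have $g(t)\ge C^{-1}\eta$ and $(\log g(t))'=g_u/\epsilon+O(1/\eta)$. The propagator of the equation for $Y$ from $t_1$ to $t$ is therefore $(1+o(1))g(t)/g(t_1)$. It follows that $|Y(t)|\le C\Sigma\eta^{-2}g(t)$. Since $\int g(t)\,dt\le\epsilon$, this interval contributes $O(\Sigma\eta)$ to $\int|Y|\,dt$. Afterwards the exponential bound applies.

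Thus $\int\|u-\bar u\|_\infty\,dt=o(\Sigma)$ up to time $\tau$ into the fade. From then on $|Y|\le(\mu+o(1))\Sigma$, so $\|u-\bar u\|_\infty\le(2\mu+o(1))\Sigma$. The equation for $v$ gives
\[
\|v-\bar v\|_\infty(t)\le e^{-t}\Sigma_0+(2\mu+o(1))\Sigma.
\]
Hence $\Sigma\le2\Sigma_0$, and the final distance is at most $(1/\Lambda+4\mu+o(1))\Sigma_0\le\Sigma_0/2$.
\end{proof}

\subsection{Exact gliders and guns}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Proposition~\ref{step} to the rule of Sect.~\ref{automaton}. Lemma~\ref{blank} proves (a).

\emph{Shapes are preserved.} Call a glider \emph{admissible} if its head has half-length within $\sigma_1$ of $1$, and its tail dots are within $C_1\sigma_1$ of their ideal positions relative to the head. The exact two-step image depends only on the head, and (\ref{headmap}) is a contraction near $1$. Choose $C_1$ large, then $\sigma_1\ll\sigma/C_1$, and then $\rho\ll\sigma_1$. In spite of the errors $O(\rho)$, two light periods take an admissible glider to an admissible glider, with advance $3+O(\sigma_1)$. This can be repeated indefinitely and requires no symmetry.

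In the same way, the contraction of the core preserves a small interval of radii for a symmetric ring $Q_0$. Choose this interval so short that the emitted gliders are admissible, and decrease $\rho$ accordingly.

\emph{Continuous positions.} In a sharply encoding state, locate each spot by its barycenter with weight $\min(1,\max(0,z-\frac12))$. This weight equals $1$ on $B(p,2.9\rho)$ and vanishes near the spot outside $B(p,3.1\rho)$. The barycenter is therefore within
\[
3.1\rho\,(3.1^2-2.9^2)/2.9^2<\rho/2
\]
of $p$. So the state encodes its barycenters. They depend continuously on the state and inherit its symmetries.

\emph{The gun.} We impose symmetry under reflection in all the rays at angles $j\pi/m$. A parameter vector $P$ lists the radius of $Q_0$, the position $\xi_1$ of the first head on one ray, the shapes of gliders $j=1,2,\dots$, and the gaps $\xi_{j+1}-\xi_j$. The radius lies in the interval just chosen, and the shapes are symmetric and admissible. The position $\xi_1$ is within $C_2\sigma_1$ of its ideal value, and each gap is within $C_2\sigma_1$ of $12$. Here $C_2$ is large enough to cover the emission error and the error in an eight-step advance.

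These vectors form a convex set $\mathcal P$ that is compact in the product topology. For small $\sigma_1$, the configurations $X(P)$ and their next eight approximate images are regular with a common $\gamma$.

Let $\mathcal S$ be the set of symmetric states with Lipschitz constant at most $M_\epsilon$. It is convex, and compact under locally uniform convergence. For a state $U$, let $\Gamma_PU$ be obtained by truncating $z$ between the two bounds (\ref{code}) for $X(P)$. For large $M_\epsilon$ this maps $\mathcal P\times\mathcal S$ continuously into $\mathcal S$. The reaction term is bounded, so $\|\nabla u(t)\|_\infty\le C_\epsilon(1+t^{-1/2})$ for every solution. Consequently
\[
\operatorname{Lip}v(T)\le e^{-T}\operatorname{Lip}v(0)+C'_\epsilon,
\]
and $\Pi$ preserves $\mathcal S$ when $M_\epsilon$ is large. It is continuous on $\mathcal S$ by Gronwall's inequality in the supremum norm with weight $e^{-|x|}$.

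Define a map $(P,U)\mapsto(P',U')$ by $U'=\Pi^8\Gamma_PU$, and read $P'$ from the barycenters of $U'$ as follows. The radius is that of the new ring $Q_0$. The first position and shape are those of the newly emitted glider. Shape $j+1$ is that of the image of glider $j$. Gap $j$ is defined to be \emph{the distance traveled by glider $j$}. This last choice keeps all gaps in their intervals, however far along the stream they lie.

We obtain a continuous self-map of $\mathcal P\times\mathcal S$, which has a fixed point $(P,U)$ by the Schauder-Tychonoff theorem. At this point $\xi_{j+1}$ equals $\xi_j$ plus the distance traveled by glider $j$. Thus $X(P)$ is exactly the configuration of barycenters of $U$. It follows that $\Gamma_PU=U$, and so $\Pi^8U=U$. This is the gun.

Consider translates of $U$ by points whose distance from the streams tends to infinity. Any subsequential limit encodes the empty configuration and is fixed by $\Pi^8$. By Lemma~\ref{blank} it is the background. Continuity of the flow extends this convergence to all times in a period, which proves (c).

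\emph{The single glider.} Repeat the fixed-point argument for one admissible glider, symmetric about its axis, with its head centered at the origin. Replace $\Pi^8$ by $\Pi^2$ followed by the translation that recenters the head. A fixed point gives the traveling solution. Any limit of its translates at infinity encodes the empty configuration and is mapped by $\Pi^2$ to a translate of itself. By Lemma~\ref{blank} it is the background. The fixed point encodes sharply, so all nearby states encode the same admissible glider. The first part of the proof applies to them, which proves (b).
\end{proof}

\section{Computing with glider guns in the homogeneous medium}
\label{computing}

\subsection{Prescribed firing sequences}

The intermittent firing reported in~\cite{source} arises from the motion of a trapped spiral. Here the sequence can be chosen freely. Let $b_0\dots b_{p-1}$ be a binary word. Give the two-stream core the labels $Q_0,\dots,Q_{8p-1}$, and attach the emission clauses to $Q_{8i}$ exactly when $b_i=1$. To give the streams a finite range, add an age counter to the glider labels and supply no clauses at age $N$. Let $X^j$ be the orbit of this rule that starts from the pair $Q_0$.

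\begin{theorem}
\label{word}
Fix any word, any $N$ and any $\sigma>0$. For small $\rho$, and then small $\epsilon$, there are a uniform periodic light and an open set of initial states with the following property. For every $j\ge0$, the state at time $jT$ encodes a configuration within $\sigma$ of a congruent copy of $X^j$. The open set contains compactly supported perturbations of the background. The conclusion persists if, at every time $jT>0$, $v$ is disturbed by at most $\eta/20$ and $u$ is disturbed arbitrarily within the state space.
\end{theorem}

\begin{proof}
The orbit has finitely many configurations, all regular, so Proposition~\ref{step} applies near each of them. Take the interior of the set of states encoding $X^0$. It contains the background with the bumps $kH\varphi(|x-p|/\rho-2)$, $p\in X^0_k$, added to $z$. A sharply encoding state still satisfies (\ref{code}) after an allowed disturbance.

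Every fourth configuration contains a single core pair. Any pair is congruent to $(0,\pm R)$, so no symmetry assumption is needed. Its half-length evolves by (\ref{coremap}) with error $O(\rho)$, and therefore stays within $O(\rho)$ of $1$.

All dots present at a given time descend from one such pair in at most $N+8$ steps. These steps are smooth maps that commute with isometries, and each is performed with error $O(\rho)$. The configuration is thus within $C_N\rho$ of a congruent copy of the ideal one, with $C_N$ independent of time. For small $\rho$ this preserves regularity and is less than $\sigma$, so the argument continues by induction.
\end{proof}

\subsection{Negation}

Take the two-stream rule of Sect.~\ref{automaton} and add a second copy of the glider, with labels $\hat A,\hat B,\hat A',\hat B'$, to carry data. Add the veto $(\hat A',6)$ to the clauses with bases $A'$ and $B'$. Add the veto $(A',6)$ to those with bases $\hat A'$ and $\hat B'$.

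Let the data travel north across the eastward stream, far from the core, and place the origin at the crossing. A data bit is the presence or absence of a glider in a slot, and the slots are $12$ apart. Align them so that, at the collinear stage, the midpoints of the $A'$ and $\hat A'$ pairs are $(a,0)$ and $(0,\hat a)$ with $a\in3\mathbb Z$ and $a-\hat a\in12\mathbb Z$.

\begin{theorem}
For every $N$, small $\rho$ and then small $\epsilon$, there is one uniform periodic light with the following property. For every data word $x_1\dots x_N$, the corresponding slots of the gun stream leave the crossing carrying $(1-x_1)\dots(1-x_N)$.
\end{theorem}

\begin{proof}
The vertices of the eastward glider are $(a,\pm1)$ and $(a-1,\pm1)$. The dots that can veto them are $(0,\hat a\pm1)$. If $a\ne\hat a$, all the distances between these two sets are at least $(|a|+|\hat a|-3)/\sqrt2\ge9/\sqrt2>6$. If $a=\hat a\le-6$, they are at least $\sqrt{52}>6$. If $a=\hat a=-3$, all four vertices lie within $5$ of $(0,-2)$ and are vetoed. The same holds with the two gliders exchanged.

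Hence gliders in matching slots annihilate completely, and all others pass unchanged. Starting from the bare core and the data, the $2^N$ computations involve finitely many configurations, all regular. Proposition~\ref{step} reproduces them with total error $O(\rho)$, using a light that does not depend on the data.
\end{proof}

\section{Conclusion}

We have shown that the planar Oregonator supports glider guns without any imposed spatial structure. Uniform periodic light gives persistent gliders, exactly periodic guns with any number $m\ge2$ of streams, robust finite-range guns with arbitrary periodic firing sequences, and negation by collision. Within the model, this supplies the controllable homogeneous gun sought in~\cite{source}. The gliders are clusters of spots that the medium redraws in each light period, and no spiral is needed to produce them.

The results have three limitations. The proof gives no numerical bound on $\epsilon$, and nothing is claimed for the values $0.11$ and $0.25$ simulated in~\cite{source} or for a laboratory reactor. Persistence under perturbation is proved for single gliders and finite-range guns, up to rigid motions, but not for the gun with infinite streams. Finally, the light is modulated in time. Whether the homogeneous Oregonator has a gun under constant light is not settled here.

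\end{document}
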